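# Generation of spectrally factorable photon pairs via single-sideband quasi-phase matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multi-photon quantum technologies need photon pairs whose joint spectrum factorizes. In domain-engineered crystals with no domain narrower than a coherence length, predicted single-photon purities have levelled off near 99.99%. Here we give a closed-form poling pattern that passes this plateau with the same minimum domain width. For a 29.5-mm KTP crystal in the standard first-order dispersion model, we prove a purity above 99.9997% in a ±18-nm collection band and above 99.9999% in a ±9-nm band. We also determine the cost of purity in brightness. Under symmetric group-velocity matching, for any pump and any nonlinearity envelope, an impurity ε limits the pair rate to a fraction $(\sqrt\pi/2+o(1))/\sqrt{\ln(1/\varepsilon)}$ of that of a periodically poled crystal. Our patterns attain this limit in long crystals.

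## I. Introduction

Photonic quantum computing and networking rely on interference between independently generated photons [1], whose visibility is limited by their purity. A photon heralded from spontaneous parametric downconversion (SPDC) is pure only if the joint spectral amplitude (JSA) of the pair is factorable. Group-velocity matching (GVM) removes most of the spectral correlation [2]. Removing the rest requires a Gaussian pump spectrum and a Gaussian phase-matching function [3].

Multi-order quasi-phase matching (QPM) [4] approximates such a function without any domain narrower than the coherence length $\ell_c$. With this technique, Kaneda *et al.* [5] designed a potassium titanyl phosphate (KTP) crystal with a purity of 97.5%, observed more than 95%, and predicted 99.9% behind 13-nm filters. Other approaches modulate the duty cycle [6], anneal the domain orientations [7], or track a target field amplitude [8–10].

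The highest prediction we know of in this setting is the 99.99% of Faleo *et al.* [11], for 30 mm of KTP with minimum domain width $\ell_c$. Their simulated purity stays at 99.98(1)% when the Gaussian profile is narrowed further, so giving up more brightness does not help. The recent tracking algorithm of Schlosser *et al.* [12] gains from narrower domains, but is reported to perform like that of Ref. [9] when the minimum width is $\ell_c$. These purities, and the trade-off with brightness [10,11], were obtained numerically for particular designs.

In this paper, we construct a phase-modulated grating whose slowly varying amplitude is exactly Gaussian and whose modulation sidebands all lie on one side of the collection band. We bound its error analytically and obtain an impurity more than 30 times below the prediction of Ref. [11]. We then derive the asymptotically optimal relation between purity and brightness and show that the grating attains it. No experiments or simulations are reported.

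Several ingredients have precedents. Encoding an amplitude in a phase is established in holography [13] and in Bragg gratings [14]. Moving the distortion of a binary waveform out of band is the idea of click modulation [15]. Closed-form poling patterns [16] and chirped grating ends [17] have also been used. Our contributions are the particular encoding, which never narrows a domain, its error bound, and the brightness limit.

## II. Engineered phase-matching spectrum with single-sideband QPM

We use the collinear, plane-wave, low-gain model of Ref. [5] and measure lengths in units of $\ell_c$. The crystal occupies $|z|\le H=L/2$ and has orientation $\chi(z)=\pm1$. With first-order dispersion and symmetric GVM, the phase mismatch is $\pi+q$, where $q=v(\Omega_s-\Omega_i)$. Here $\Omega_{s,i}$ are the signal and idler detunings and $v=k_p'-k_s'=k_i'-k_p'>0$. The JSA is

$$
f=\alpha(\Omega_s+\Omega_i)\,\phi(q),\qquad \phi(q)=\frac{\pi}{2i}\int_{-H}^{H}\chi(z)e^{i(\pi+q)z}dz. \tag{1}
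$$

The prefactor gives $|\phi(0)|=L$ for first-order periodic poling. The purity is $P=\sum_j\lambda_j^2$, where $\lambda_1\ge\lambda_2\ge\dots$ are the normalized Schmidt weights of $f$.

Our target is

$$
g(z)=\mu e^{-z^2/2\sigma^2},\qquad G(q)=\int_{-\infty}^{\infty} g(z)e^{iqz}dz,\qquad 0<\mu<1. \tag{2}
$$

With the pump $\alpha=\exp[-\sigma^2v^2(\Omega_s+\Omega_i)^2/2]$, the product $\alpha G\propto\exp[-\sigma^2v^2(\Omega_s^2+\Omega_i^2)]$ is factorable. Its pair rate at fixed pump power is proportional to the brightness $B=\int g^2dz=\sqrt\pi\mu^2\sigma$. A periodically poled crystal has $B=L$.

By Plancherel's theorem, $\int|\phi|^2dq/2\pi=\pi^2L/4$ for every poling pattern. An apodized crystal therefore always emits away from its main peak, and a quoted purity refers to a collection band [18]. We take the band $|\Omega_{s,i}|\le W=K/2v$, in which $|q|\le K$, and define

$$
\|E\|_K^2=\int_{-K}^{K}|E(q)|^2\frac{dq}{2\pi},\qquad \delta=\frac{\|\phi-G\|_K}{\sqrt B}. \tag{3}
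$$

Restricted to this band, $\alpha G$ is still factorable and keeps a fraction $p=\operatorname{erf}^2(K\sigma/\sqrt2)$ of its weight. Integrating in the variables $\Omega_s+\Omega_i$ and $q$ gives $\|f-\alpha G\|\le\delta p^{-1/2}\|\alpha G\|$ there. The sine of the angle between the two states is thus at most $\delta p^{-1/2}$. Hence $\lambda_1\ge1-\delta^2/p$ and

$$
1-P\le 2\delta^2/p. \tag{4}
$$

In our scheme the poling pattern is

$$
\boxed{\;\chi(z)=\operatorname{sgn}\big[\sin(\pi z-\vartheta)+2g\sin\pi z+g^2\sin(\pi z+\vartheta)\big]\;} \tag{5}
$$

with the auxiliary phase

$$
\vartheta(z)=\kappa z+ca\,\frac{\sinh(z/a)}{\cosh(H/a)},\qquad c=\frac\pi2-\kappa. \tag{6}
$$

We choose $\kappa>K$, and we choose $H$ and $a$ so that $H$ and $\vartheta(H)/\pi$ are integers.

To see how the pattern works, put

$$
w=e^{i\vartheta},\qquad F=e^{i\pi z}\,\frac{1+gw}{g+w}. \tag{7}
$$

For real $z$ we have $F=e^{i\Phi}$, with the odd real phase $\Phi=\pi z-\vartheta+2\arg(1+gw)$. The bracket in Eq. (5) equals $|1+gw|^2\sin\Phi$. The pattern is therefore a square wave in $\Phi$, and its phase-matched harmonic has the amplitude

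$$
e^{i\pi z}\bar F=\frac{g+w}{1+gw}=g+S,\qquad S=\frac{(1-g^2)w}{1+gw}. \tag{8}
$$

The first term is exactly the target. The remainder $S$ contains only positive powers of $w$, which phase-match at $q\le-\kappa$, outside the band. Near the facets, $\vartheta'$ rises smoothly to $\pi/2$. The domains there have width $2\ell_c$, so each one contributes nothing at $q=0$ and the grating can end with little error.

The domain walls and both facets lie at $\Phi\in\pi\mathbb Z$. Differentiation gives

$$
\pi-\Phi'=\frac{(1-g^2)\vartheta'-2g'\sin\vartheta}{|1+gw|^2}. \tag{9}
$$

Whenever the right side lies in $[0,\pi)$, every domain is at least one coherence length wide.

## III. Error analysis

We now bound all departures of $\phi$ from $G$. Continue the functions above to $z=x+iy$, and write

$$
g_H=g(H),\qquad F_0=e^{i\pi z}/w,\qquad A(u)=\operatorname{artanh}u-u.
$$

We make two assumptions.

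1. The parameters satisfy $0<K\le0.1$, $\kappa\le\pi/20$, $a\ge80$, $(\kappa-K)a\ge4$, $\sigma\ge2a$ and $g_H\le10^{-3}$.
2. For some $0<\eta\le a/4$, the rectangle $|x|\le H$, $0\le y\le\eta$ has $|g|<|w|$ throughout, $|g|\le0.02|w|$ on its vertical sides, and $|F|<1$ on its top.

We will show that

$$
\begin{aligned}
\|\phi-G\|_K\le{}&\sqrt{B\operatorname{erfc}(H/\sigma)}
+\sqrt{\frac{1.01}{2\pi}\Big(\frac{K^3}{3}+\frac{K^2}{H}\Big)}\\
&+\sqrt{\frac K\pi}\Big[\frac{0.58}{a}+(10e^{\eta/4}-8)g_H\Big]
+11\sqrt L\,e^{-3(\kappa-K)a}+E_h,
\end{aligned} \tag{10}
$$

where

$$
E_h=e^{K\eta}\Big(e^{\pi\eta}\|A(F)-A(F_0)\|_2+e^{-\pi\eta}\|\operatorname{artanh}F-\operatorname{artanh}F_0\|_2\Big). \tag{11}
$$

The $L^2$ norms in Eq. (11) are taken along the top of the rectangle. In order, the five terms of Eq. (10) describe truncation of the Gaussian, the facets, corrections at the facets, sideband leakage, and the other harmonics of the square wave.

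**Decomposition.** The Fourier series of the square wave gives $\chi=(2i/\pi)(\operatorname{artanh}\bar F-\operatorname{artanh}F)$. Using Eq. (8) and $\bar F(x)=F(-x)$, we obtain

$$
\phi(q)=\int_{-H}^{H}ge^{iqz}dz+\int_{-H}^{H}(e^{iqz}S+T_0)\,dz+\int_{-H}^{H}(T-T_0)\,dz. \tag{12}
$$

Here $T=e^{-i(\pi+q)z}A(F)-e^{i(\pi+q)z}\operatorname{artanh}F$, and $T_0$ is the same expression with $F_0$ in place of $F$. By Plancherel's theorem, the first integral differs from $G$ by at most the first term of Eq. (10).

We move the other two integrals into the upper half plane. Their only singularities on the real axis are integrable logarithms. Each integrand $J$ obeys $J(-\bar z)=\overline{J(z)}$. If $J$ is holomorphic up to height $Y$, Cauchy's theorem therefore gives

$$
\int_{-H}^{H}J(x)dx=\int_{-H}^{H}J(x+iY)dx+2\operatorname{Im}\int_0^YJ(H+iy)dy. \tag{13}
$$

A top integral of the form $\int e^{\pm iqz}\xi(x)dx$ has band norm at most $e^{KY}\|\xi\|_2$. A side term bounded by $M$ has band norm at most $M\sqrt{K/\pi}$.

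For $|x|\le H$ and $0\le y\le3a$,

$$
\kappa y\le\operatorname{Im}\vartheta=\kappa y+ca\frac{\cosh(x/a)}{\cosh(H/a)}\sin\frac ya\le\vartheta'(x)\,y\le\frac{\pi y}2. \tag{14}
$$

In particular, $|F_0|\le e^{-\pi y/2}$. On the side $x=H$ with $y\le a$, we also have $|w|\le e^{-1.32y}$, because $\sin(y/a)\ge(y/a)\sin1$.

**Second integral.** Take $Y=3a$. The integrand is holomorphic, since $|gw|\le\mu e^{y^2/2\sigma^2-\kappa y}\le\mu$ and $|F_0|<1$. On the top, $|g|^2\le e^{9/4}$, so $|S|\le10.5e^{-3\kappa a}$. The two parts of $T_0$ together contribute at most $2\sqrt L\,e^{-3(\pi/2-K)a}$ to the norm. These estimates give the fourth term of Eq. (10).

On the side, first consider $y\le a$. There $|g|\le1.14g_H$ and $S-w=-gw(g+w)/(1+gw)$. Replacing $S$ by $w$ therefore changes the last term of Eq. (13) by at most $0.91g_H$.

Next write $\vartheta(H+iy)=\vartheta(H)+i\pi y/2+\rho(y)$. Since $|\vartheta''|\le c/a$ on the side, Taylor's theorem and Eq. (14) give

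$$
|\rho|\le\frac{cy^2}{2a},\qquad -\frac{cy^3}{6a^2}\le\operatorname{Im}\rho\le0. \tag{15}
$$

Expanding $T_0$ in powers of $F_0$ yields $\operatorname{Im}(e^{iqz}w+T_0)=\pm\operatorname{Im}(e^{iqH}N)$, where the sign is $e^{i\vartheta(H)}$ and

$$
N=e^{-(\frac\pi2+q)y+i\rho}-\sum_{n=3,5,\dots}\frac{e^{-(\frac{(n-2)\pi}2-q)y+in\bar\rho}}{n}-\sum_{n=1,3,\dots}\frac{e^{-(\frac{(n+2)\pi}2+q)y-in\rho}}{n}. \tag{16}
$$

Let $N_0$ denote $N$ with $\rho=0$. The partial-fraction series of the tangent gives

$$
\int_0^\infty N_0\,dy=\sum_{n=1,3,\dots}\frac{\pi}{(\pi+q)^2-n^2\pi^2/4}=-\frac{\pi\tan q}{2(\pi+q)}. \tag{17}
$$

The leading side term is thus $\mp\pi\sin(qH)\tan q/(\pi+q)$. The even part of $[\pi\tan q/(\pi+q)]^2$ is at most $1.01q^2$ in the band, and $\int_{-K}^Kq^2\sin^2(qH)dq\le K^3/3+K^2/H$. This gives the second term of Eq. (10).

Four corrections to Eq. (17) remain. We bound them using $c\le\pi/2$.

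- The parts linear in $\rho$ of the first term of Eq. (16) and of the $n=3$ term of the first sum combine into $ie^{-\pi y/2}(\rho e^{-qy}-\bar\rho e^{qy})$. They contribute at most
$$
\Big(\frac{cK}a+\frac{c}{3a^2}\Big)\int_0^\infty y^3\cosh(Ky)e^{-\pi y/2}dy\le\frac{1.62K}{a}+\frac{0.54}{a^2}.
$$
- The Taylor remainders of these two terms contribute at most
$$
\frac{c^2}{8a^2}\int_0^\infty y^4\big(e^{-1.22y}+3e^{-1.47y}\big)dy\le\frac{5.98}{a^2}.
$$
- In every other term, $\operatorname{Im}\rho\le0$ implies that the factor containing $\rho$ differs from 1 by at most $n|\rho|$. These terms contribute at most $(2c/a)\sum_{j=3,5,\dots}(j\pi/2-K)^{-3}\le0.045/a$.
- For $a\le y\le3a$, Eq. (14) and $c\sin3>0.199$ give $|e^{iqz}S|\le1.01e^{-4-0.199a}$. Also $|T_0|,|N_0|\le2e^{-1.47y}$ for $y\ge a$. The range $y>a$ therefore contributes less than $0.01/a^2$.

For $a\ge80$ the four corrections sum to less than $0.29/a$, which Eq. (13) doubles.

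**Third integral.** Take $Y=\eta$. From Eq. (7),

$$
F-F_0=F_0\,\frac{g(w^2-1)}{g+w}. \tag{18}
$$

On the side, $w^2=1$ at $y=0$ and $|\vartheta'|\le\pi/2$. Hence

$$
|1-w^2|\le\pi\int_0^ye^{-2.64t}dt\le\min\{\pi y,\;1.2(1-e^{-3y})\}.
$$

Assumption 2 then gives $|F|\le e^{-\pi y/2}(1+0.0205\pi y)\le e^{-1.5y}$ on the sides. By the maximum principle $|F|<1$ inside the rectangle, so $T$ is holomorphic there.

On the side we also have $|F_0|\le|w|$ and $|g|\le1.01g_H$, so $|F-F_0|\le1.24g_H(1-e^{-3y})$. The derivatives of $A$ and $\operatorname{artanh}$ are $u^2/(1-u^2)$ and $1/(1-u^2)$. Bounding them on the disc $|u|\le e^{-1.5y}$ gives

$$
|T-T_0|\le1.24g_H(e^{y/4}+e^{-3y}).
$$

The side term is therefore at most $(9.92e^{\eta/4}-9.09)g_H$. Adding the earlier $0.91g_H$ and $0.58/a$ gives the third term of Eq. (10). The top integral is bounded by $E_h$. This completes the proof of Eq. (10).

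## IV. Result and discussion

### A. Purity of a KTP source

Consider the pattern of Eq. (5) with

$$
H=640,\qquad\kappa=\pi/20,\qquad\mu=5/8,\qquad a\tanh(640/a)=80,\qquad\sigma=2a. \tag{19}
$$

Then $a=80.00002$, $\vartheta(H)=68\pi$, $g_H<2.1\times10^{-4}$ and $\sqrt B>10.525$. The crystal has 1144 domains. We show that each has a width between $\ell_c$ and $2.1\ell_c$, and that

$$
\boxed{\;1-P<3\times10^{-6}\ \ (K=0.1),\qquad 1-P<9\times10^{-7}\ \ (K=0.05).\;} \tag{20}
$$

For telecom-band type-II KTP, $\ell_c=23.05\ \mu$m [5] and $2v\approx0.30$ ps/mm. The crystal is then 29.5 mm long, the pump bandwidth is about 1 nm, and the two bands are about ±18 nm and ±9 nm.

Assumption 1 holds by inspection. To check assumption 2 and evaluate $E_h$, take $\eta=2.5$. On the top of the rectangle, put

$$
\gamma(x)=|g|,\qquad r(x)=e^{-\eta\vartheta'(x)}\le|w|,\qquad b=\frac{1+gw}{g+w},\qquad b_0=\frac1w.
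$$

There $2|\operatorname{Im}g|\le2\gamma|x|\eta/\sigma^2<0.012$. For $|g|<|w|\le1$ we have the elementary inequality

$$
\frac{|1+\bar gw|}{|g+w|}\le\frac{1-|g||w|}{|w|-|g|}.
$$

Together these give $|b|\le(1.012-\gamma r)/(r-\gamma)$, which increases with $\gamma$ and decreases with $r$. Both $\gamma$ and $r$ decrease with $|x|$, so their values at the ends of each interval give the following bounds.

| $\lvert x\rvert$ | $\gamma\le$ | $r\ge$ | $\lvert b\rvert\le$ | $(\lvert b\rvert^3+\lvert b_0\rvert^3)/3\le$ |
|---|---|---|---|---|
| 0–40 | 0.6251 | 0.6734 | 12.24 | 613 |
| 40–100 | 0.6059 | 0.6722 | 9.13 | 255 |
| 100–300 | 0.5142 | 0.6420 | 5.34 | 53 |
| 300–480 | 0.1078 | 0.4185 | 3.12 | 15 |
| 480–560 | 0.0070 | 0.1839 | 5.72 | 116 |

On $560\le|x|\le640$ we have $r<0.184$ and $\gamma<0.0014$. Both $\gamma/r$ and $\gamma/r^4$ are log-convex there, because $\eta\vartheta'''>1/\sigma^2$. The endpoint values of $\gamma/r$ are below 0.011, and those of $\gamma/r^4$ are below 1.2 and 1392. With Eq. (18), it follows that

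$$
|b-b_0|\max(|b|,|b_0|)^2\le\frac{\gamma(1+r^2)(1+\gamma)^2}{r^4(1-\gamma/r)^3}\le1504\,e^{-0.088(640-|x|)}. \tag{21}
$$

Along the whole top, these estimates give $|F|,|F_0|<0.021$ and $|b-b_0|<14$. The bounds $|g|\le\gamma$ and $|w|\ge r$ also hold below the top, so assumption 2 is satisfied.

The quantity $e^{\pi\eta}|A(F)-A(F_0)|$ is at most $1.001e^{-2\pi\eta}$ times the last column of the table, or times Eq. (21) in the outer interval. The squares of these two bounds integrate to less than $4.13\times10^7$ and $2.58\times10^7$. Similarly, $e^{-\pi\eta}|\operatorname{artanh}F-\operatorname{artanh}F_0|\le1.001e^{-2\pi\eta}|b-b_0|$. Therefore

$$
E_h\le1.001\,e^{-2.5(2\pi-0.1)}\big(\sqrt{6.71\times10^7}+14\sqrt{1280}\big)<1.69\times10^{-3}.
$$

The terms of Eq. (10), rounded upward and in units of $10^{-3}$, are as follows.

| $K$ | Truncation | Facets | Facet corrections | Sideband | Harmonics | Sum |
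|---|---|---|---|---|---|---|
| 0.1 | 1.31 | 7.49 | 1.70 | 0.45 | 1.69 | 12.64 |
| 0.05 | 1.31 | 2.71 | 1.20 | 0.01 | 1.69 | 6.92 |

Thus $\delta<1.21\times10^{-3}$ and $\delta<6.6\times10^{-4}$, respectively. In both cases $p>1-10^{-14}$, and Eq. (4) gives Eq. (20).

For the domain widths, the numerator of Eq. (9) is at least $0.095-0.005>0$. The whole expression is at most $\vartheta'(1+g)/(1-g)+2|g'|/(1-g)^2$. Endpoint values show that this is below 1.6 on each of the intervals 0–300, 300–480 and 480–640. Hence $\pi-1.6<\Phi'\le\pi$, which gives the stated widths.

The heralded photon itself need not be filtered. Restrict only the idler, to $|\Omega_i|\le0.7W$ with $K=0.1$, which is about ±13 nm. Then $|q|>K$ requires $v|\Omega_s+\Omega_i|>0.3K$, a region holding a fraction $\operatorname{erfc}(4.8)<1.2\times10^{-11}$ of the pump. Plancherel's theorem gives $\int|\phi-G|^2dq/2\pi<41B$, so this region adds less than $5\times10^{-10}$ to $\delta^2$. The bound $1-P<3\times10^{-6}$ therefore still holds.

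### B. Optimal trade-off between purity and brightness

We next ask how bright a source of given purity can be. Consider any pump $\alpha$ and any complex envelope $h$ supported in $|z|\le L/2$. We require $|h|\le1$, where 1 is the nonlinearity of first-order QPM. Let $\phi(q)=\int he^{iqz}dz$ and $B=\int|h|^2dz$, with no filtering. We show that $P\ge1-\varepsilon$ implies

$$
\boxed{\;\frac BL\le\frac{\sqrt\pi/2+o(1)}{\sqrt{\ln(1/\varepsilon)}}\;} \tag{22}
$$

as $\varepsilon\to0$, uniformly in $\alpha$ and $h$. We then show that the binary gratings of Eq. (5) attain the constant $\sqrt\pi/2$.

Equation (22) is a quantitative counterpart of the uniqueness result of Ref. [3]. Related stability theorems for Gaussian states appear in Ref. [19]. We need only the classical Kac–Bernstein theorem [20]: if $U,V$ are independent and $U+V,\,U-V$ are independent, then $U$ and $V$ are normal with equal, possibly zero, variance.

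**Upper bound.** Let $X$ and $Y$ be the signal and idler arrival times divided by $\sqrt2v$, and put $U=(X+Y)/\sqrt2$ and $V=(X-Y)/\sqrt2$. The Fourier transform of the JSA is a function of $U$ times $h(V)$. Under the arrival-time distribution $\mathsf P$, the variables $U$ and $V$ are therefore independent, and $V$ has density $|h|^2/B$.

Since $\lambda_1\ge P$, the normalized state lies within distance $d=\sqrt{2\varepsilon}$ of a normalized product state. Under the distribution $\mathsf Q$ of that state, $X$ and $Y$ are independent. The triangle inequality gives, for every event $\mathcal E$,

$$
\big|\sqrt{\mathsf P(\mathcal E)}-\sqrt{\mathsf Q(\mathcal E)}\big|\le d. \tag{23}
$$

The characteristic functions of $\mathsf P$ and $\mathsf Q$ differ by at most $2d$. It suffices to prove Eq. (22) along an arbitrary sequence of sources with $\varepsilon\to0$.

We first show that the distribution becomes Gaussian. Let $C_U$ and $C_V$ be the moduli of the characteristic functions of $U$ and $V$ under $\mathsf P$. Uniformly in $t$ and $t'$,

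$$
C_U(t+t')C_V(t-t')=C_U(t)C_V(t)C_U(t')C_V(t')+O(d).
$$

Setting $t'=\pm t$ gives $C_U=C_V+O(d)$ and $C_V(2t)=C_V(t)^4+O(d)$.

Shift $U$ and $V$ to have median zero. Then divide all four variables by a length $s$, chosen so that $t=1$ is the first positive point where $C_V=e^{-1/2}$. Such a point exists because $V$ has a density.

For each fixed $k$, iterating the doubling relation shows that $C_U,C_V\ge\exp(-4^{-k}/2)-o(1)$ on $|t|\le2^{-k}$. The symmetrized variables, with characteristic functions $C_U^2$ and $C_V^2$, are thus tight. By the symmetrization inequality, so are the median-centered $U$ and $V$.

Every limit point satisfies the hypotheses of the Kac–Bernstein theorem, and our normalization fixes its means and variance. Hence $(U,V)$ and $(X,Y)$ both converge to standard normal pairs. The density of the rescaled $V$ is at most $s/B$, so this convergence requires

$$
B\le(1+o(1))\sqrt{2\pi}\,s. \tag{24}
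$$

We next show that the Gaussian tails persist down to amplitudes of order $d$. Let $m(t)$ be the smallest value of $\sqrt{\mathsf P}$ among the eight events $\pm X>t$, $\pm Y>t$, $\pm U>t$ and $\pm V>t$.

The events $U>t$ and $V>t$ together imply $X>\sqrt2t$. Likewise, $X>t$ and $-Y>t$ imply $V>\sqrt2t$, and the other six cases are analogous. We use independence under $\mathsf P$ for the tails of $X$ and $Y$. For the tails of $U$ and $V$ we use independence under $\mathsf Q$ together with Eq. (23). This gives

$$
m(\sqrt2\,t)\ge m(t)^2-3d. \tag{25}
$$

Consequently, if $m(t)\ge u-6d$ with $0\le u\le1/4$, then $m(\sqrt2t)\ge u^2-6d$.

Fix $\beta>0$ and a sufficiently large $t_0$. By the normal limit, $m(t)\ge e^{-(1+\beta)t^2/4}$ eventually holds on $[t_0,\sqrt2t_0]$. Induction then gives

$$
m(t)\ge e^{-(1+\beta)t^2/4}-6d\qquad\text{for all }t\ge t_0.
$$

However, $V$ is confined to an interval of length $L/s$, so $m(L/2s)=0$. Since $m(t_0)>0$, we have $L/2s>t_0$, and therefore

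$$
e^{-(1+\beta)L^2/16s^2}\le6\sqrt{2\varepsilon}.
$$

As $\beta$ is arbitrary, $s\le(1+o(1))L/\sqrt{8\ln(1/\varepsilon)}$. Substituting this into Eq. (24) proves Eq. (22).

**Attainment.** Fix any $0<\mu<1$. For small $\varepsilon$, put $R=\sqrt{\ln(1/\varepsilon)}$. Let $H\to\infty$ through the integers, with

$$
\sigma=H/R,\qquad K=H^{-1/3},\qquad\kappa=2K,\qquad\eta=R^2/8.
$$

Choose $a\in[H^{2/3},H^{2/3}+3]$ so that $\vartheta(H)\in\pi\mathbb Z$. This is possible because $\vartheta(H)$ changes by more than $\pi$ over that interval. Assumption 1 holds for large $R$ and $H$. Also $K\sigma\to\infty$, so the band becomes arbitrarily wide compared with the photon spectrum.

For $|x|\le H-H^{5/6}$ we have $\vartheta'\to0$ uniformly. Up to height $\eta$, this gives $|w|\to1$ and $|g|\le\mu+o(1)$. On the top, $|F|$ and $|F_0|$ are then at most $3e^{-\pi\eta}/(1-\mu)$.

On the two remaining intervals, $|g|=g_H(1+o(1))$. Hence $|g/w|\le(1+o(1))e^{-(1/2-\pi/16)R^2}$, and $|F|\le1.03e^{-\pi\eta/2}$ on the top. Assumption 2 thus holds for large $R$ and $H$. The same estimates, with $g'=O(R/H)$, put the right side of Eq. (9) in $[0,1.6)$.

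The inner interval contributes $O(\sqrt L\,e^{-2\pi\eta})$ to $E_h$, with a constant depending only on $\mu$. The outer intervals contribute $O(H^{5/12})=o(\sqrt B)$ at fixed $R$. The second, third and fourth terms of Eq. (10) tend to zero. Therefore

$$
\limsup_{H\to\infty}\delta\le\sqrt{\operatorname{erfc}R}+O\big(\sqrt R\,e^{-\pi R^2/4}\big)=o(\sqrt\varepsilon).
$$

For every sufficiently small $\varepsilon$ and every sufficiently long crystal, Eq. (4) gives $1-P<\varepsilon$. All domains lie between $\ell_c$ and $2.1\ell_c$, and

$$
\frac BL=\frac{\mu^2\sqrt\pi/2}{\sqrt{\ln(1/\varepsilon)}}.
$$

Since $\mu$ can be arbitrarily close to 1, the constant in Eq. (22) is attained.

### C. Practical limits

The crystal of Eq. (19) is not yet in this asymptotic regime. Its brightness is $B=2.6$ mm, compared with 8.8 mm for the Gaussian target of Ref. [11], so equal pair rates need about 3.4 times the pump power. It also emits a strong sideband starting about 29 nm from degeneracy. A coarse filter must reject this emission, at least in the heralding arm.

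Like the predictions it is compared with, Eq. (20) describes a crystal fabricated exactly as designed. The following two estimates are perturbative and are not part of the bounds proved above.

First, expanding $G$ to first order in group-velocity dispersion and keeping the nonfactorable part gives an impurity

$$
\frac{(k_p''+k_s'')^2+(k_p''+k_i'')^2}{64\,\sigma^2v^4}.
$$

This is about $4\times10^{-7}$ if both sums equal 300 fs²/mm.

Second, independent errors of rms size $\Delta\,\ell_c$ in the 1143 wall positions add about $1143\pi K\Delta^2/B\approx3.2\Delta^2$ to the mean of $\delta^2$ at $K=0.1$. The resulting impurity is about $3\times10^{-6}$ for 16-nm errors and $10^{-4}$ for 90-nm errors. The facets must also be placed to better than a micrometer. These tolerances are demanding, and we do not claim an improvement on measured purities.

## V. Conclusion

We have given a closed-form poling pattern that produces a Gaussian phase-matching function with a proven error bound and no domain narrower than a coherence length. For 29.5 mm of KTP, its design purity exceeds 99.9997% over a ±18-nm band. The corresponding predictions are 97.5% for the multi-order crystal of Ref. [5] and 99.99% for the tracking design of Ref. [11].

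We have also shown that, under symmetric GVM, the greatest relative brightness of a nonlinearity envelope at impurity $\varepsilon$ is asymptotically $\sqrt\pi/[2\sqrt{\ln(1/\varepsilon)}]$. The pattern reaches this value in long crystals, so no other choice of pump or envelope can improve on it at leading order.

## References

[1] C. K. Hong, Z. Y. Ou, and L. Mandel, Phys. Rev. Lett. **59**, 2044 (1987).

[2] W. P. Grice, A. B. U'Ren, and I. A. Walmsley, Phys. Rev. A **64**, 063815 (2001).

[3] N. Quesada and A. M. Brańczyk, Phys. Rev. A **98**, 043813 (2018).

[4] A. M. Brańczyk *et al.*, Opt. Express **19**, 55 (2011).

[5] F. Kaneda, J. Oikawa, M. Yabuno, F. China, S. Miki, H. Terai, Y. Mitsumori, and K. Edamatsu, arXiv:2111.10981.

[6] P. B. Dixon, J. H. Shapiro, and F. N. C. Wong, Opt. Express **21**, 5879 (2013).

[7] A. Dosseva, Ł. Cincio, and A. M. Brańczyk, Phys. Rev. A **93**, 013801 (2016).

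[8] J.-L. Tambasco *et al.*, Opt. Express **24**, 19616 (2016).

[9] F. Graffitti, D. Kundys, D. T. Reid, A. M. Brańczyk, and A. Fedrizzi, Quantum Sci. Technol. **2**, 035001 (2017).

[10] A. Pickston *et al.*, Opt. Express **29**, 6991 (2021).

[11] T. Faleo *et al.*, arXiv:2510.06196.

[12] M. Schlosser, T. Faleo, G. Weihs, R. Keil, and S. Frick, arXiv:2611.21156.

[13] J. P. Kirk and A. L. Jones, J. Opt. Soc. Am. **61**, 1023 (1971).

[14] A. Roberge, S. Loranger, J.-S. Boisvert, F. Monet, and R. Kashyap, Opt. Express **30**, 30405 (2022).

[15] B. F. Logan, AT&T Bell Lab. Tech. J. **63**, 401 (1984).

[16] R. Shiloh and A. Arie, Opt. Lett. **37**, 3591 (2012).

[17] C. R. Phillips *et al.*, J. Opt. Soc. Am. B **30**, 1551 (2013).

[18] F. Graffitti, J. Kelly-Massicotte, A. Fedrizzi, and A. M. Brańczyk, Phys. Rev. A **98**, 053811 (2018).

[19] J. Briët, D. Castro-Silva, M. Walter, and F. Witteveen, arXiv:2610.06794.

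[20] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), Secs. III.4 and XV.8.
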